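# Self-extensions and tensor factors: a short proof of the Chari–Moura–Young theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Chari, Moura and Young on self-extensions of simple modules over quantum loop algebras. It uses no Weyl modules. The main step is that the dimension of the space of self-extensions is superadditive on tensor products of simple modules. It follows that, in every type, a simple module with a one-dimensional space of self-extensions is prime.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$, and choose positive integers $d_i$ with $d_ic_{ij}=d_jc_{ji}$. Fix $q\in\mathbb C^\times$, not a root of unity, and put $q_i=q^{d_i}$. Let $U$ be the quantum loop algebra of $\mathfrak g$, and let $\mathcal F$ be its category of finite-dimensional type 1 modules.

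The simple objects $V(\pi)$ are indexed by tuples $\pi=(\pi_i)_{i\in I}$ of polynomials with constant term $1$. A simple module is *prime* if it is not a tensor product of two nontrivial modules. Put
$$e(M)=\dim\operatorname{Ext}^1_{\mathcal F}(M,M).$$

### Known results

The main theorem of Chari, Moura and Young is the following.

**Theorem 1** ([CMY, Theorem 1]). *Let $\pi\neq1$.*

- **(i)** *$e(V(\pi))\ge1$.*
- **(ii)** *If $e(V(\pi))=1$, then $\pi=\pi_0^s$ with $V(\pi_0)$ prime. Moreover, $V(\pi)\cong V(\pi_0^{s_1})\otimes\dots\otimes V(\pi_0^{s_\ell})$ for some partition $(s_1,\dots,s_\ell)$ of $s$, with all factors prime.*
- **(iii)** *If $V_1$, $V_2$ and $V_1\otimes V_2$ are simple, then $e(V_1\otimes V_2)\ge e(V_1)$.*
- **(iv)** *If $\mathfrak g=\mathfrak{sl}_2$, then $e(V(\pi))=1$ if and only if $V(\pi)$ is prime.*

They suggested that (iv) holds for every $\mathfrak g$, and proved a second theorem as evidence. Call $\pi_i$ a *string* of length $m_i\ge1$ and centre $a_i\in\mathbb C^\times$ if
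$$\pi_i=(1-q_i^{m_i-1}a_iu)(1-q_i^{m_i-3}a_iu)\cdots(1-q_i^{1-m_i}a_iu).$$
Suppose that $\pi_i$ is a string for every $i$ in $\operatorname{supp}\pi=\{i:\pi_i\ne1\}$. Call distinct $i,j\in\operatorname{supp}\pi$ *consecutive* if the path joining them in the Dynkin diagram contains no other node of $\operatorname{supp}\pi$. Call them *linked* if, in addition,
$$a_j/a_i=q^{\pm N_{ij}},\qquad N_{ij}=d_im_i+d_jm_j-\sum_{\{k,l\}}d_kc_{kl},$$
where the sum runs over the edges of that path.

**Theorem 2** ([CMY, Theorem 2]). *Let $\pi\ne1$, and suppose that every $\pi_i\neq 1$ is a string. Suppose that any two consecutive nodes are linked, or are both linked to a third node. Then $e(V(\pi))=1$.*

For $\mathfrak{sl}_2$, Lunde [L] later showed that $e(V)$ equals the number of prime factors of a simple module $V$.

The proof of Theorem 1 in [CMY] occupies Sections 3–6 of that paper, and I know of no other proof of the full statement. It uses the deep theorem that global Weyl modules are free over their highest weight algebras, and it computes the self-extensions of local Weyl modules. For (iv) it also finds presentations of a string module and its tensor square, and builds a second extension of the square from an explicit ideal of codimension two.

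### What is new

We avoid all of those steps and prove a stronger statement.

**Theorem A.** *For any simple modules $V_1,\dots,V_\ell$ in $\mathcal F$,*
$$e(V_1\otimes\dots\otimes V_\ell)\ \ge\ e(V_1)+\dots+e(V_\ell).$$
*Every simple module $V$ with $e(V)=1$ is prime.*

The tensor product need not be simple. Theorem A contains (iii), shows that (ii) holds with $s=1$, and extends the "only if" half of (iv) to every $\mathfrak g$. To my knowledge both assertions are new for general $\mathfrak g$. We do not address whether every nontrivial prime module has $e=1$.

The idea is to record a self-extension by a tuple of rational functions. Shifting the spectral parameters of the tensor factors generically separates the poles of these functions, so extensions coming from different factors become independent. Undoing the shift cannot decrease $e$.

Theorems A and 1 are proved in Sections 3 and 4. Section 5 proves Theorem 2. No result of [CMY] is assumed.

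## 2. Background

We use four standard facts. All four are also inputs to [CMY], and none concerns extensions. Write $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

**(B1) Drinfeld generators** [Dr, B]. The Hopf algebra $U$ is finitely presented and $\mathbb Z$-graded. It is generated by elements $k_i^{\pm1}$ of degree $0$, and elements $x^\pm_{i,r}$ ($r\in\mathbb Z$) and $h_{i,r}$ ($r\ne0$) of degree $r$. We have $U=U^-U^0U^+$, where $U^\pm$ is generated by the $x^\pm_{i,r}$ and the commutative algebra $U^0$ is generated by the $k_i^{\pm1}$ and $h_{i,r}$.

Each $M\in\mathcal F$ is the sum of its weight spaces $M_\mu$, on which $k_i=q_i^{\mu_i}$, and $x^\pm_{i,r}M_\mu\subset M_{\mu\pm\alpha_i}$. Set
$$\phi_i^\pm(u)=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}u^{\pm r}\Big),\qquad 
\sum_{r\in\mathbb Z}\psi_{i,r}u^r=\frac{\phi_i^+(u)-\phi_i^-(u)}{q_i-q_i^{-1}}.$$
The following relations hold:
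$$[h_{i,r},x^-_{j,s}]=-\frac{[rc_{ij}]_i}{r}\,x^-_{j,r+s},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\psi_{i,r+s},\tag{1}$$
$$x^-_{i,r+1}x^-_{j,s}-q_i^{-c_{ij}}x^-_{j,s}x^-_{i,r+1}=q_i^{-c_{ij}}x^-_{i,r}x^-_{j,s+1}-x^-_{j,s+1}x^-_{i,r}.\tag{2}$$
Also, $x^-_{i,r}$ and $x^-_{j,s}$ commute when $c_{ij}=0$.

**(B2) Simple modules** [CP1, CP2]. We have $V(\pi)=U^-v$, where $v$ has weight $\lambda$ with $\lambda_i=\deg\pi_i$. The series $\phi_i^+(u)$ and $\phi_i^-(u)$ act on $v$ by the expansions at $0$ and $\infty$, respectively, of
$$f_i(u)=q_i^{\lambda_i}\,\pi_i(q_i^{-1}u)/\pi_i(q_iu).$$

**(B3) Coproduct** [Da], [FR, Lemma 1]. We have $\Delta(k_i)=k_i\otimes k_i$. Also, $\Delta(h_{i,r})$ equals $h_{i,r}\otimes1+1\otimes h_{i,r}$ plus terms in which one tensor factor strictly raises weights. Thus, if the weights of $M$ and $M'$ are at most $\lambda$ and $\lambda'$, then $\phi_i^\pm(u)$ acts on $M_\lambda\otimes M'_{\lambda'}$ as $\phi_i^\pm(u)\otimes\phi_i^\pm(u)$.

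**(B4) Factorization for $\mathfrak{sl}_2$** [CP1]. For $\mathfrak g=\mathfrak{sl}_2$, every nontrivial simple module is a tensor product of modules $V(\pi)$ with $\pi$ a string. We use this only to identify the prime modules in (iv).

We record two immediate consequences. First, in $V=V(\pi)$,
$$\text{every $U^+$-stable subspace }S\subset\textstyle\bigoplus_{\mu\ne\lambda}V_\mu\text{ is zero},\tag{3}$$
because $US=U^-U^0S$ is a proper submodule.

Second, let $D=\mathbb C[\epsilon]/(\epsilon^2)$. Let $a\in D^\times$, and let $w$ be a vector in a $U\otimes D$-module with $k_iw=q_i^mw$. Then the following are equivalent:
$$\begin{aligned}
\phi_i^\pm(u)w&=\frac{q_i^m-au}{1-q_i^mau}\,w&&\text{for both signs};\\
\psi_{i,r}w&=[m]_i\,(q_i^ma)^r\,w&&\text{for all }r\in\mathbb Z;\\
h_{i,r}w&=\frac{[rm]_i}{r}\,a^r\,w&&\text{for all }r\ne0.
\end{aligned}\tag{4}$$
To see this, expand the fraction and its logarithm at $0$ and $\infty$. If $\pi_i$ is a string of length $m$ and centre $a$, the fraction is $f_i(u)$.

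## 3. The symbol of a self-extension

Let $M\in\mathcal F$, with action $\rho$. After choosing a weight-preserving linear splitting, we can write any self-extension of $M$ as $E=M\otimes D$. The submodule is $\epsilon E\cong M$, the quotient is $E/\epsilon E=M$, and $x\in U$ acts by $\rho(x)+\epsilon\delta(x)$. Here $\delta$ can be any element of
$$Z(M)=\{\delta:U\to\operatorname{End}M\text{ linear}:\ \delta(xy)=\delta(x)\rho(y)+\rho(x)\delta(y),\ \ \delta(k_i)=0\}.$$
Changing the splitting adds $[\rho(\cdot),g]$ to $\delta$, where $g$ lies in the space $\operatorname{End}_0M$ of weight-preserving linear maps. So $\operatorname{Ext}^1_{\mathcal F}(M,M)$ is $Z(M)$ modulo these commutators, and
$$e(M)=\dim Z(M)+\dim\operatorname{End}_UM-\dim\operatorname{End}_0M.\tag{5}$$

The next lemma is well known [BK, H, GTL].

**Lemma 1.** *On any $M\in\mathcal F$, the series $\phi_i^+(u)$ and $\phi_i^-(u)$ are the expansions at $0$ and $\infty$ of a single rational function $\phi_i(u)$.*

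*Proof.* By (1), the operator $A=-[2]_i^{-1}\operatorname{ad}h_{i,1}$ sends $x^-_{i,r}$ to $x^-_{i,r+1}$. It is therefore surjective, hence invertible, on the span of the $x^-_{i,r}$ in $\operatorname{End}M$. By (1) again,
$$\phi_i(u)=k_i^{-1}+(q_i-q_i^{-1})\big[x^+_{i,0},\,(1-uA)^{-1}x^-_{i,0}\big]$$
has the required expansions. ∎

Now suppose that all weights of $M$ are at most $\lambda$ and that $\dim M_\lambda=1$. This holds for simple modules and their tensor products. Let $f_i(u)$ be the eigenvalue of $\phi_i(u)$ on $M_\lambda$.

For a self-extension $E$ of $M$, the $D$-module $E_\lambda$ is free of rank one. Hence
$$\phi_i(u)|_{E_\lambda}=f_i(u)\,\big(1+\epsilon\,\sigma_i(u)\big)$$
for some $\sigma_i\in\mathbb C(u)$. We call $\sigma(E)=(\sigma_i)_{i\in I}$ the *symbol* of $E$. It depends only on the class of $E$ and is linear in $\delta$, so it defines a linear map
$$\sigma:\operatorname{Ext}^1_{\mathcal F}(M,M)\longrightarrow\mathbb C(u)^I.$$
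Since $\phi_i(0)=k_i$ and $\phi_i(\infty)=k_i^{-1}$ act on $E_\lambda$ by complex scalars,
$$\sigma_i(0)=\sigma_i(\infty)=0.\tag{6}$$

The two arguments in the next proof come from [CMY, §3].

**Lemma 2.** *For $V=V(\pi)$, the map $\sigma$ is injective. Its image contains $\theta=(uf_i'/f_i)_{i\in I}$, which is nonzero if $\pi\ne1$.*

*Proof.* Suppose that $\sigma(E)=0$, and let $w\in E_\lambda$ lift $v$. Then $U^0$ acts on $w$ by complex scalars, so $Uw=U^-w$ has $\lambda$-weight space $\mathbb Cw$. In particular, $\epsilon w\notin Uw$. Thus $Uw$ meets the simple submodule $\epsilon E$ in zero. Since $Uw$ maps onto $V$, the extension splits.

Next, put $\delta(x)=r\rho(x)$ for $x$ of degree $r$. This defines an element of $Z(V)$ with symbol $\theta$. If $\pi_i\neq1$, then $f_i(0)=q_i^{\lambda_i}\ne q_i^{-\lambda_i}=f_i(\infty)$, so $\theta_i\ne0$. ∎

**Lemma 3.** *Let $E$ be a self-extension of $V=V(\pi)$, and let $w\in E_\lambda$ lift $v$.*

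- **(a)** *If $\pi_i=1$, then $x^-_{i,r}w=0$ for all $r$, and $\sigma_i(E)=0$.*
- **(b)** *If $\pi_i$ is a string of length $m$ and centre $a$, then $\sigma_i(E)=t_i\theta_i$ for some $t_i\in\mathbb C$. With $\tilde a=a(1+\epsilon t_i)$, we have*
$$x^-_{i,r}w=(q_i^m\tilde a)^rx^-_{i,0}w,\qquad h_{i,r}w=\frac{[rm]_i}{r}\,\tilde a^r\,w.$$

*Proof.* (a) All $\psi_{i,r}$ kill $v$, so $x^-_{i,r}v=0$ by (1) and (3). Hence $\lambda-\alpha_i$ is not a weight of $V$, or of $E$. Thus all $x^-_{i,r}$ and all $\psi_{i,r}$ kill $w$, and $\phi_i(u)w=w$.

(b) Put $b=q_i^ma$, so that $\psi_{i,r}v=[m]_ib^rv$ by (4). By (1), every $x^+_{j,s}$ kills $(x^-_{i,r}-b^rx^-_{i,0})v$. This vector is therefore zero by (3). Also $x^+_{i,0}x^-_{i,0}v=[m]_iv\ne0$. Hence $V_{\lambda-\alpha_i}$ is the line spanned by $x^-_{i,0}v$.

So $E_\lambda$ and $E_{\lambda-\alpha_i}$ are both free of rank one over $D$, and $h_{i,1}$ acts on them by scalars $\eta,\eta'\in D$. By (1),
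$$x^-_{i,r+1}w=\tilde b\,x^-_{i,r}w\quad(r\in\mathbb Z),\qquad \tilde b=(\eta-\eta')/[2]_i.$$
Reducing modulo $\epsilon$ shows that $\tilde b=b(1+\epsilon t_i)$ for some $t_i\in\mathbb C$. Thus $x^-_{i,r}w=\tilde b^rx^-_{i,0}w$.

Applying $x^+_{i,0}$ gives $\psi_{i,r}w=[m]_i\tilde b^rw$. Now (4) gives the formula for $h_{i,r}w$, and also $\phi_i(u)w=f_i((1+\epsilon t_i)u)\,w$. The latter says that $\sigma_i(E)=t_i\theta_i$. ∎

## 4. Proofs of Theorems A and 1

For $z\in\mathbb C^\times$, let $M(z)$ be the pullback of $M$ by the automorphism that multiplies the degree $r$ part of $U$ by $z^r$. This pullback replaces $\phi_i(u)$ by $\phi_i(zu)$.

**Proof of Theorem A.** For $z=(z_1,\dots,z_\ell)\in(\mathbb C^\times)^\ell$, put
$$M_z=V_1(z_1)\otimes\dots\otimes V_\ell(z_\ell).$$
Write $\mathbf 1=(1,\dots,1)$. We show that, for generic $z$,
$$e(M_{\mathbf 1})\ \ge\ e(M_z)\ \ge\ \sum_je(V_j).$$

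*First inequality.* All the $M_z$ have the same underlying weight-graded vector space, and each element of $U$ acts by a matrix of Laurent polynomials in $z$. Fix a finite presentation of $U$. An element of $Z(M_z)$ is given by its values on the generators. These values are subject to $\delta(k_i)=0$ and to the linear equations obtained by applying the Leibniz rule to the relations.

Thus $Z(M_z)$ is the kernel of a finite matrix of Laurent polynomials in $z$. The same holds for $\operatorname{End}_UM_z$. A minor that is nonzero at $\mathbf 1$ is nonzero on a Zariski open neighbourhood of $\mathbf 1$. So, on some such neighbourhood, neither kernel has larger dimension than it has at $\mathbf 1$. By (5), $e(M_z)\le e(M_{\mathbf 1})$ there.

*Second inequality.* Let $T_j\subset\mathbb C(u)^I$ be the space of symbols of self-extensions of $V_j$. By Lemma 2 it has finite dimension $e(V_j)$. The poles of its elements therefore lie in a finite set $P_j$, and we may take $P_j\subset\mathbb C^\times$ by (6). The sets $z_j^{-1}P_j$ are pairwise disjoint for $z$ in a nonempty Zariski open set. Take such a $z$.

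Given a self-extension $E$ of $V_j$, replace the $j$th factor of $M_z$ by $E(z_j)$. The result is a self-extension of $M_z$, and by (B3) its symbol is $\sigma(E)(z_ju)$. Hence the symbols of self-extensions of $M_z$ include all sums
$$\tau_1(z_1u)+\dots+\tau_\ell(z_\ell u),\qquad\tau_j\in T_j.$$
The summands have disjoint sets of poles. If the sum vanishes, then no summand has a pole, so every summand is zero by (6). These sums therefore form a space of dimension $\sum_je(V_j)$, which proves the second inequality.

Two nonempty Zariski open subsets of $(\mathbb C^\times)^\ell$ meet, so the first assertion of the theorem follows.

Finally, suppose that $V$ is simple and $V\cong V_1\otimes V_2$ with both factors nontrivial. Both factors are then simple. Lemma 2 gives $e(V_1),e(V_2)\ge1$, so $e(V)\ge2$. ∎

**Proof of Theorem 1.** Part (i) follows from Lemma 2, and part (iii) follows from Theorem A.

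If $e(V(\pi))=1$, then $V(\pi)$ is prime by Theorem A. This proves (ii), with $\pi_0=\pi$ and $s=1$, and also the "only if" half of (iv).

Conversely, let $\mathfrak g=\mathfrak{sl}_2$ and let $V(\pi)$ be prime. By (B4), $\pi$ is a string. By Lemma 3(b), every symbol is a multiple of $\theta$. Hence $e(V(\pi))=1$ by Lemma 2. ∎

## 5. Proof of Theorem 2

Let $E$ be a self-extension of $V=V(\pi)$. By Lemma 3, $\sigma_i(E)=t_i\theta_i$ for $i\in\operatorname{supp}\pi$, and $\sigma_i(E)=0=\theta_i$ for all other $i$.

We show that $t_i=t_j$ whenever $i$ and $j$ are linked. By hypothesis, any two nodes of $\operatorname{supp}\pi$ are joined by a chain of links. It will follow that $\sigma(E)\in\mathbb C\theta$, and then $e(V)=1$ by Lemma 2.

Label the path between two linked nodes $1,\dots,n$, in the direction for which $a_n=q^{N_{1n}}a_1$. Put $\tilde a_i=a_i(1+\epsilon t_i)$ for $i=1,n$. As in [CMY, §7], we move along this path.

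**Step 1: the nodes before $n$.** Let $w_0\in E_\lambda$ lift $v$, and put $w_j=x^-_{j,0}w_{j-1}$ for $1\le j<n$. Define
$$b_1=q_1^{m_1}\tilde a_1,\qquad b_j=q_j^{-c_{j,j-1}}b_{j-1}\quad(1<j<n).$$
We claim that
$$x^-_{j,r}w_{j-1}=b_j^r\,w_j\qquad(1\le j<n,\ r\in\mathbb Z).\tag{7}$$
For $j=1$ this is Lemma 3(b). For $1<j<n$, the element $x^-_{j,r}$ kills $w_0$ by Lemma 3(a). It commutes with $x^-_{1,0},\dots,x^-_{j-2,0}$, so it also kills $w_{j-2}$. Apply (2), for the nodes $j,j-1$ and with $s=0$, to $w_{j-2}$. By induction this gives $x^-_{j,r+1}w_{j-1}=b_jx^-_{j,r}w_{j-1}$, proving (7).

Let $v_j$ be the image of $w_j$ in $V$. Each $v_j$ is nonzero, because $x^+_{1,0}v_1=[m_1]_1v_0$ and $x^+_{j,0}v_j=[-c_{j,j-1}]_jv_{j-1}$ for $1<j<n$.

Let $S$ be the sum of the weight spaces $V_{\lambda-\sum_{j\in J}\alpha_j}$ over all $J\subset\{1,\dots,n-1\}$. By weights, $S$ is $U^+$-stable and is killed by every $x^+_{n,r}$.

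The space $S$ is spanned by monomials in the $x^-_{j,r}$, with distinct nodes $j\in\{1,\dots,n-1\}$, applied to $v$. For such a vector to be nonzero, each node $j>1$ must be applied after a node adjacent to it, since $x^-_{j,r}v=0$. This forces the order $1,2,3,\dots$. By (7), $S$ is therefore spanned by $v_0,\dots,v_{n-1}$.

**Step 2: the action of node $n$.** Abbreviate
$$\kappa=q_n,\quad[\,\cdot\,]=[\,\cdot\,]_n,\quad\psi_r=\psi_{n,r},\quad m=m_n,\quad p=-c_{n,n-1},\quad b=\kappa^ma_n.$$
The condition $a_n=q^{N_{1n}}a_1$ says that $b_{n-1}=\kappa^{-m-p}a_n(1+\epsilon t_1)$.

For $j\le n-2$, the elements $k_n$ and $h_{n,r}$ act on $w_j$ by the same scalars as on $w_0$. On $w_{n-1}$, the element $k_n$ acts by $\kappa^{m+p}$, and (1) and (7) give
$$h_{n,r}w_{n-1}=\frac{[rm]\,\tilde a_n^{\,r}+[rp]\,b_{n-1}^{\,r}}{r}\;w_{n-1}.\tag{8}$$
Since $[x+y]=\kappa^y[x]+\kappa^{-x}[y]$, this scalar is congruent modulo $\epsilon$ to $\frac{[r(m+p)]}{r}(\kappa^{-p}a_n)^r$. By (4),
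$$\psi_rv_j=[m]\,b^rv_j\quad(j\le n-2),\qquad\psi_rv_{n-1}=[m+p]\,b^rv_{n-1}.$$
Thus $\psi_{r+1}-b\psi_r$ kills $S$ for every $r$.

**Step 3: comparing $t_1$ and $t_n$.** Put
$$X^-=x^-_{n,1}-b\,x^-_{n,0},\qquad X^+=x^+_{n,0}-b\,x^+_{n,-1},\qquad\nu=\lambda-\alpha_1-\dots-\alpha_n.$$
By (1) and Step 2, $x^+_{n,r}X^-S=0$ and $X^+x^-_{n,r}S=0$ for all $r$. This has two consequences.

- **$X^-S=0$.** The $x^+_{i,r}$ with $i\ne n$ commute with $X^-$ and preserve $S$. So $X^-S$ is $U^+$-stable, and (3) applies.
- **$X^+V_\nu=0$.** The space $V_\nu$ is spanned by vectors $y\,x^-_{n,r}v'$, where $v'\in S$ and $y$ is a monomial in the $x^-_{i,s}$ with $i\ne n$. Such a $y$ commutes with $X^+$.

The first shows that $X^-w_{n-1}\in\epsilon E_\nu$. Since $\epsilon E\cong V$, the second then gives $X^+X^-w_{n-1}=0$. Also $X^+w_{n-1}=0$ by weights. Hence
$$0=b^{-1}[X^+,X^-]\,w_{n-1}=(b^{-1}\psi_1-2\psi_0+b\,\psi_{-1})\,w_{n-1}.\tag{9}$$

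Now $\psi_0$ acts on $w_{n-1}$ by $[m+p]$, and $\psi_{\pm1}=k_n^{\pm1}h_{n,\pm1}$. By (8), $b^{\mp1}\psi_{\pm1}$ acts on $w_{n-1}$ by
$$\kappa^{\pm p}[m](1\pm\epsilon t_n)+\kappa^{\mp m}[p](1\pm\epsilon t_1).$$
Substituting in (9) gives
$$(\kappa-\kappa^{-1})\,[m]\,[p]\,(t_n-t_1)\,\epsilon w_{n-1}=0.$$
Here $\epsilon w_{n-1}\ne0$ because $v_{n-1}\ne0$. Since $m,p\ge1$ and $\kappa$ is not a root of unity, we conclude that $t_1=t_n$. ∎
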